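# A short proof of the cumulant asymptotics for zeros of Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gass determined the asymptotics of the central moments and cumulants of linear statistics of zeros of Gaussian processes with slowly decaying covariance. We give a short proof of his theorem, with the same hypotheses on the processes, the same limiting constants, and a larger class of test functions. The cumulant density is a bounded holomorphic function of the covariances between clusters of points. Only connected multigraphs with even degrees occur in its Taylor series. Deleting the lightest edge of each multigraph gives a bound by trees, which are integrated leaf by leaf.

## 1. Introduction

### The theorem

Let $U$ be a non-empty open interval of $\mathbb R$ or of $\mathbb T=\mathbb R/\mathbb Z$. The whole circle is allowed, and a circle with one point removed is regarded as an interval of $\mathbb R$. The parameter $n$ runs through an unbounded subset of $(0,\infty)$, and $|x-y|$ is the distance in $\mathbb R$ or $n\mathbb T$.

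Fix an integer $p\ge2$ and put $p'=p/(p-1)$. Let $f_n$ be a centered Gaussian process on $nU$, and let $f_\infty$ be a non-zero centered stationary Gaussian process on $\mathbb R$. All these processes have $C^{2p-1}$ paths. Write $r_n^{(u,v)}(x,y)=\mathbb E[f_n^{(u)}(x)f_n^{(v)}(y)]$. For a function $g$, put $g_L(s)=\sup_{|t|\le L}g(s+t)$. We assume the following for all $0\le u,v\le 2p-1$.

**(H1)** There is a function $\psi$ on $U$, bounded above and below by positive constants, such that
$$r_n^{(u,v)}(ny+s,ny+t)\longrightarrow\psi(y)\,r_\infty^{(u,v)}(s,t)\qquad(n\to\infty),$$
uniformly in $y\in U$ and locally uniformly in $s,t$, wherever the left side is defined.

**(H2)** There are $\omega>0$ and a bounded even function $g$, tending to $0$ at infinity, such that $g_\omega\in L^2(\mathbb R)$ and
$$|r_n^{(u,v)}(x,y)|\le g(|x-y|)\qquad\text{for all }x,y\text{ and all }n,\text{ including }n=\infty .$$

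For distinct points $x=(x_1,\dots,x_k)$, let $d_x$ be the density of $(f_n(x_a))_{a\le k}$. The Kac density and the cumulant density are
$$\rho_n(x)=d_x(0)\;\mathbb E\Big[\prod_a|f_n'(x_a)|\ \Big|\ f_n(x_1)=\dots=f_n(x_k)=0\Big],$$
$$F_{k,n}(x)=\sum_{\pi\in\mathcal P([k])}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}\rho_n(x_B).$$
Here $[k]=\{1,\dots,k\}$, $\mathcal P(A)$ is the set of partitions of $A$, and $x_B=(x_a)_{a\in B}$. We write $\kappa_p$ for the $p$-th cumulant and $W$ for a standard Gaussian variable.

**Theorem 1.** *Assume (H1) and (H2). Let $\phi\in L^1\cap L^p(U)$ and*
$$S_n=\sum_{x\in nU,\ f_n(x)=0}\phi(x/n).$$

**(a)** *If $\phi$ is not almost everywhere zero, then*
$$\mathbb E\bigg[\Big(\frac{S_n-\mathbb ES_n}{\sqrt{\operatorname{Var}S_n}}\Big)^p\bigg]\longrightarrow\mathbb E[W^p].$$

**(b)** *If $g_\omega\in L^{p'}(\mathbb R)$, then*
$$\frac{\kappa_p(S_n)}n\longrightarrow\gamma_p\int_U\phi^p,\qquad\text{where}\quad \gamma_p=\sum_{\pi\in\mathcal P([p])}\int_{\mathbb R^{|\pi|-1}}F_{|\pi|,\infty}(0,t)\,dt .$$
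*These integrals converge absolutely. The term with $|\pi|=1$ is $F_{1,\infty}(0)$.*

### Previous work

Variance asymptotics and a central limit theorem for stationary processes go back to Cuzick [C2]. Ancona and Letendre [AL] proved the moment asymptotics (a) for stationary $C^p$ processes whose covariance and its first $p$ derivatives are $o(|x|^{-4p})$.

Theorem 1, for $\phi\in L^1\cap L^{p^2}$ and uniformly continuous $\psi$, is the main theorem of Gass [G, Theorem 1.6]. It covers the sinc process and random trigonometric polynomials. Ancona, Gass, Letendre and Stecconi [AGLS] proved a version in higher dimension, for $\phi\in L^1\cap L^\infty$, using Kergin interpolation. These are the only proofs I know under such weak decay assumptions.

### What is new

The contribution is the proof. As by-products, $L^{p^2}$ is replaced by $L^p$, and the continuity of $\psi$ is not used. The proof rests on one pointwise estimate.

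**Proposition 2 (tree bound).** *Assume (H1) and (H2). There are $n_0$, $C$ and $\Lambda\ge\omega$ such that the following holds with $G=g_\Lambda$. For $n\ge n_0$, $k\le p$ and distinct $x_1,\dots,x_k\in nU$, the vector $(f_n(x_a),f_n'(x_a))_{a\le k}$ is non-degenerate, and*
$$|F_{k,n}(x)|\le C\sum_{T}\ \prod_{ab\in T}G(|x_a-x_b|)^{p'},\tag{1}$$
*where $T$ runs over the trees with vertex set $[k]$.*

The function $G$ is the maximum of finitely many translates of $g_\omega$. So it is bounded and lies in every $L^s$ that contains $g_\omega$. The proposition also applies to $f_\infty$, because the constant family $f_n=f_\infty$ on $U=\mathbb R$ satisfies (H1) and (H2).

The technical parts of [G] are replaced as follows.

| In [G] | Here |
|---|---|
| Divided-difference matrices and matrix representations of the densities (§§2.3–3.2) | One polynomial per cluster and one Euclidean division |
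| Inductive proof of uniform non-degeneracy (§4.1) | Compactness for one cluster, and a pigeonhole choice of scale |
| The crossed Taylor formula (§3.3.2) | Cauchy's inequality |
| Ear decompositions and Brascamp–Lieb interpolation (§§3.3.1, 4.2.2) | Deleting one edge, then integrating over a tree |

Several ingredients are borrowed.

- Divided differences were used for this problem in [C1, AL], and interpolating polynomials in [GS, AGLS].
- Nazarov and Sodin [NS] compare a cluster with a Gaussian polynomial, and they choose the clustering scale to suit the configuration.
- The change of variables in Step 3 is that of Götze, Kaliada and Zaporozhets [GKZ].
- Gass [G] saw that the sign symmetry removes first-order terms and that bridgeless graphs govern the decay.
- Expansions over connected diagrams and tree bounds for cumulants are classical; see for example [BM, F].

## 2. Three textbook facts

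**The Kac–Rice formula** [AW, Theorems 3.2, 6.2 and 6.4]. Let $f$ be a centered $C^1$ Gaussian process such that $(f(x_a))_{a\le k}$ is non-degenerate for all distinct $x_1,\dots,x_k$. Let $\rho$ be its Kac density. For Borel $\Phi\ge0$,
$$\mathbb E\sum_{x_1,\dots,x_k\text{ distinct zeros}}\Phi(x)=\int\Phi(x)\rho(x)\,dx .$$
If $k=1$ and $\xi$ is jointly Gaussian with $f$, the formula remains true with a factor $\xi^2$ inserted both in this expectation and in the conditional expectation defining $\rho$.

When $(f(x_a),f'(x_a))_{a\le k}$ has a density $\delta(u,v)$, we have $\rho(x)=\int\prod_a|v_a|\,\delta(0,v)\,dv$. So $\rho(x)$ is a continuous function of the positive definite covariance matrix of this vector. It is unchanged when that matrix is multiplied by a positive constant.

**Moments and cumulants.** Let $(m_B)_{B\subset[k]}$ be numbers with $m_\emptyset=1$. The system $m_B=\sum_{\pi\in\mathcal P(B)}\prod_{B'\in\pi}\kappa_{B'}$, for $B\ne\emptyset$, has the unique solution
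$$\kappa_B=\sum_{\pi\in\mathcal P(B)}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B'\in\pi}m_{B'} .$$
For $\emptyset\ne A\subsetneq[k]$,
$$m_B=m_{B\cap A}\,m_{B\setminus A}\ \text{ for all }B\quad\Longrightarrow\quad\kappa_{[k]}=0.\tag{2}$$
Indeed, replacing $\kappa_B$ by $0$ whenever $B$ meets both $A$ and its complement then gives a solution of the same system.

**Hermite interpolation** [dB]. Let $t=(t_1,\dots,t_d)\in\mathbb R^d$ and $h\in C^{d-1}$. Let $H_th$ be the unique polynomial of degree $<d$ that agrees with $h$ at the nodes $t_i$, counted with multiplicity. The formulas of Newton and Hermite–Genocchi give
$$H_th(s)=\sum_{j=1}^d\Big(\int h^{(j-1)}(\theta_1t_1+\dots+\theta_jt_j)\,d\theta\Big)\prod_{i<j}(s-t_i).\tag{3}$$
Here $d\theta$ is the uniform measure of mass $1/(j-1)!$ on the simplex $\{\theta_i\ge0,\ \sum_{i\le j}\theta_i=1\}$.

We identify a polynomial $P$ with its vector of coefficients. We write $|P|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm of a matrix.

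## 3. One polynomial per cluster

An *$L$-cluster* is a family $(x_a)_{a\in I}$ of at most $p$ distinct points of $nU$ with mutual distances at most $L$. For $n$ large in terms of $L$, it lies in a segment of $nU$ of length at most $L$.

Choose one of its points as origin $o_I$, and write $x_a=o_I+t_a$ with $|t_a|\le L$. Let $P_I$ be the polynomial of degree $<2|I|$ such that
$$P_I(t_a)=f_n(x_a),\qquad P_I'(t_a)=f_n'(x_a)\qquad(a\in I).$$
It is an invertible linear image of $(f_n(x_a),f_n'(x_a))_{a\in I}$.

**Lemma 3.** *For each $L>0$ there is $M=M(L)\ge1$ such that, for all large $n$, all $L$-clusters $I,J$ and all $a\in I$, $b\in J$,*
$$M^{-1}\mathrm{Id}\le\operatorname{Cov}(P_I)\le M\,\mathrm{Id},\qquad\|\operatorname{Cov}(P_I,P_J)\|\le M\,g_{2L}(|x_a-x_b|).$$

*Proof.* We have $P_I=H_t[f_n(o_I+\cdot)]$, where $t$ lists each $t_a$ twice. By (3), each coefficient of $P_I$ is a sum of integrals of $f_n,\dots,f_n^{(2p-1)}$ against signed measures. These measures are carried by the segment spanned by the cluster, and their total variations are bounded in terms of $p$ and $L$. The covariances of coefficients are the corresponding double integrals of the $r_n^{(u,v)}$.

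Thus (H2) gives both upper bounds. Also, (H1) gives, uniformly over $L$-clusters,
$$\operatorname{Cov}(P_I)=\psi(o_I/n)\,\Gamma(t)+o(1),\qquad\text{where }\Gamma(t)=\operatorname{Cov}(H_tf_\infty).$$
By (3), $\Gamma$ is continuous on the compact cube $[-L,L]^{2|I|}$. It therefore suffices to show that $\Gamma(t)$ is positive definite at every point of this cube.

Up to an invertible linear map, $H_tf_\infty$ is the vector $(f_\infty^{(u)}(s_j))_{j,u}$. Here the $s_j$ are the distinct nodes, and $u$ is less than the multiplicity of $s_j$. A non-trivial linear combination of these variables has variance
$$\int\Big|\sum_{j,u}c_{j,u}(i\lambda)^ue^{is_j\lambda}\Big|^2\,\sigma(d\lambda),$$
where $\sigma\neq0$ is the spectral measure of $f_\infty$. The sum is a non-zero entire function of $\lambda$, so its zeros are isolated. The measure $\sigma$ has a density, because the covariance function is in $L^2$. Hence the variance is positive. ∎

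## 4. Proof of the tree bound

Constants $C$ in this section do not depend on $n$ or on the points.

**Step 1. Choose the clusters.** Put $L_0=\omega$. Given $L_j$, choose $L_{j+1}\ge2L_j$ so large that
$$6p\,M(L_j)^2\,g_{2L_j}(s)\le1\qquad\text{for all }s>L_{j+1}.$$
This is possible because $g$ tends to $0$. Let $\Lambda=2L_{p^2}$, and choose $n_0$ so that Lemma 3 holds at the scales $L_0,\dots,L_{p^2}$ for $n\ge n_0$.

Fix distinct points $x_1,\dots,x_k\in nU$. They have fewer than $p^2$ mutual distances, so some interval $(L_j,L_{j+1}]$ with $0\le j<p^2$ contains none of these distances. Put $L=L_j$ and $M=M(L_j)$. These numbers range over a fixed finite set.

Since $2L\le L_{j+1}$, the relation $|x_a-x_b|\le L$ is an equivalence relation on $[k]$. Its classes are $L$-clusters, and points in different classes are more than $L_{j+1}$ apart. For distinct clusters $I,J$, put
$$\Sigma_{IJ}=\operatorname{Cov}(P_I,P_J),\qquad w_{IJ}=3pM\|\Sigma_{IJ}\|.$$
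By Lemma 3 and the choice of scales,
$$2w_{IJ}\le1\qquad\text{and}\qquad w_{IJ}\le C\,G(|o_I-o_J|).\tag{4}$$

**Step 2. Make the covariances between clusters complex.** Introduce one complex variable $z_{IJ}=z_{JI}$, with $|z_{IJ}|<1$, for each pair of distinct clusters. Let $\Sigma(z)$ be the complex symmetric $2k\times2k$ matrix with diagonal blocks $\operatorname{Cov}(P_I)$ and off-diagonal blocks $z_{IJ}\Sigma_{IJ}/w_{IJ}$. Such a block is $0$ if $w_{IJ}=0$. Then $\Sigma(w)$ is the covariance matrix of $(P_I)_I$.

Put $D=\Sigma(0)$. Each off-diagonal block has norm at most $1/(3pM)$, so $\|\Sigma(z)-D\|\le 1/(3M)$. Hence
$$\Sigma(z)=D^{1/2}(\mathrm{Id}+E)D^{1/2},\qquad\|E\|\le\tfrac13,\qquad\|(\mathrm{Id}+E)^{-1}-\mathrm{Id}\|\le\tfrac12 .$$
In particular, $\Sigma(z)$ is positive definite for real $z$. Taking $z=w$ proves the non-degeneracy in Proposition 2.

For all $z$ in the polydisc and all $P\in\mathbb R^{2k}$, the same bounds give
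$$|\det\Sigma(z)|\ge\Big(\frac2{3M}\Big)^{2k},\qquad\operatorname{Re}\big(P^{\mathsf T}\Sigma(z)^{-1}P\big)\ge\frac{|P|^2}{2M}.$$
Therefore the Gaussian density
$$\mathcal N_z(P)=\det(2\pi\Sigma(z))^{-1/2}\exp\big(-\tfrac12P^{\mathsf T}\Sigma(z)^{-1}P\big)$$
extends holomorphically from real $z$ to the polydisc, where it satisfies
$$|\mathcal N_z(P)|\le Ce^{-|P|^2/(4M)}.\tag{5}$$

**Step 3. Write the Kac densities as integrals of $\mathcal N_w$.** Fix $B\subset[k]$ and a cluster $I$. Put
$$\Pi(s)=\prod_{a\in B\cap I}(s-t_a),\qquad V=\prod_{a<b\text{ in }B\cap I}|t_a-t_b| .$$
Divide $P_I$ by $\Pi$, so that $P_I=\Pi Q+R$ with $\deg R<|B\cap I|$. We need three observations.

- The map $(Q,R)\mapsto P_I$ has Jacobian $1$, because $\Pi$ is monic.
- The map $R\mapsto(R(t_a))_{a\in B\cap I}=(f_n(x_a))_{a\in B\cap I}$ has the Vandermonde Jacobian $V$.
- When $R=0$, we have $\prod_{a\in B\cap I}|P_I'(t_a)|=V^2\prod_{a\in B\cap I}|Q(t_a)|$.

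Let $\mu_{B,I}$ be the image of the measure $V\prod_{a\in B\cap I}|Q(t_a)|\,dQ$ under $Q\mapsto\Pi Q$, and let $\mu_B=\bigotimes_I\mu_{B,I}$. Changing variables in every cluster, the definition of the Kac density becomes
$$\rho_n(x_B)=m_B(w),\qquad\text{where}\quad m_B(z)=\int\mathcal N_z\,d\mu_B .$$
The measure $\mu_{B,I}$ is invariant under $P_I\mapsto-P_I$. It is Lebesgue measure when $B\cap I=\emptyset$.

Since $|t_a|\le L$, long division gives $|Q|\le C|\Pi Q|$. Also, the weight $V\prod|Q(t_a)|$ is at most $C(1+|Q|)^p$. So the right side of (5) has $\mu_B$-integral at most $C$, however close the points are. Consequently
$$K(z)=\sum_{\pi\in\mathcal P([k])}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}m_B(z)$$
is holomorphic and bounded by $C$ on the unit polydisc, and $K(w)=F_{k,n}(x)$. By Cauchy's inequality,
$$K(z)=\sum_\alpha c_\alpha z^\alpha\qquad\text{with}\quad|c_\alpha|\le C.\tag{6}$$

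**Step 4. Find which monomials occur.** View $\alpha$ as a multigraph on the set of clusters, with $\alpha_{IJ}$ edges between $I$ and $J$. We claim that if $c_\alpha\ne0$, then *$\alpha$ is connected and all its degrees are even.* Taylor coefficients are determined by the values at real $z$, so we take $z$ real.

Split the clusters into two non-empty groups, and let $A\subset[k]$ be the union of the first group. Set $z_{IJ}=0$ for all pairs that cross the split. Then $\mathcal N_z$ is a product of two probability densities, so $m_B(z)=m_{B\cap A}(z)\,m_{B\setminus A}(z)$. By (2), $K(z)=0$. Hence $c_\alpha=0$ whenever $\alpha$ has no edge across the split. This proves connectedness.

Now fix $I$. The substitution $P_I\mapsto-P_I$ preserves every $\mu_B$. Its effect on $\mathcal N_z$ is to replace $z_{IJ}$ by $-z_{IJ}$ for all $J\ne I$. So $K$ is invariant under this change of signs, and $c_\alpha=0$ if $I$ has odd degree.

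**Step 5. Delete the lightest edge.** Suppose there are $\ell\ge2$ clusters and $c_\alpha\ne0$. Give each edge $e$ the weight $v_e=2w_e\in[0,1]$, and delete from $\alpha$ one edge $e_0$ of least weight.

What remains is connected. Otherwise one of its components would have exactly one vertex of odd degree, which is impossible. So it contains a spanning tree $T$. Each of the $\ell-1$ edges of $T$ has weight at least $v_{e_0}$, and $\ell\le p$. Hence
$$v^\alpha\le v_{e_0}\prod_{e\in T}v_e\le\prod_{e\in T}v_e^{\,1+1/(\ell-1)}\le\prod_{e\in T}v_e^{\,p'} .$$
We have $w^\alpha=2^{-|\alpha|}v^\alpha$ and $\sum_\alpha2^{-|\alpha|}\le2^{p^2}$. So (6) and (4) give
$$|F_{k,n}(x)|=|K(w)|\le C\max_T\prod_{IJ\in T}G(|o_I-o_J|)^{p'},$$
where $T$ runs over trees on the set of clusters. For $\ell=1$, this is the bound $|K|\le C$ of Step 3.

Finally, regard $T$ as a tree on the origins $o_I$, and join every other point to the origin of its cluster. This gives a tree on $[k]$. The new edges have length at most $\Lambda$, and on $[0,\Lambda]$ we have $G\ge g(0)\ge\operatorname{Var}f_\infty(0)>0$. Inserting their factors therefore costs only a constant, and (1) follows. ∎

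## 5. Proof of Theorem 1

### Cumulants as integrals

Let $n\ge n_0$. By (1), the functions $F_{k,n}$ with $k\le p$ are uniformly bounded. So are the Kac densities, since
$$\rho_n(x)=\sum_{\tau\in\mathcal P([k])}\prod_{B\in\tau}F_{|B|,n}(x_B).\tag{7}$$
Also $\phi\in L^j$ for $1\le j\le p$. So all the sums and integrals in the next computation converge absolutely, and $S_n$ has a finite $p$-th moment.

For $A\subset[p]$, expand $S_n^{|A|}$ and sort the tuples of zeros by which entries coincide. The Kac–Rice formula gives
$$\mathbb ES_n^{|A|}=\sum_{\pi\in\mathcal P(A)}\int_{(nU)^\pi}\prod_{B\in\pi}\phi(y_B/n)^{|B|}\,\rho_n(y)\,dy,$$
with one variable $y_B$ for each block.

Insert (7). Choosing $\pi$ and then a partition of its set of blocks is the same as choosing a coarser partition of $A$ and then a partition of each of its blocks. The integral factorizes over the coarse blocks. By uniqueness in the moment–cumulant system,
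$$\kappa_p(S_n)=\sum_{\pi\in\mathcal P([p])}J_n(\pi),\qquad J_n(\pi)=\int_{(nU)^k}\prod_{a=1}^k\phi(x_a/n)^{j_a}\,F_{k,n}(x)\,dx.\tag{8}$$
Here $j_1,\dots,j_k$ are the block sizes of $\pi$, so $j_a\ge1$ and $\sum_aj_a=p$.

### Proof of (b)

Fix $\pi$ and $R>0$. First consider the part of $J_n(\pi)$ where $\max_a|x_a-x_1|>R$. It is empty if $k=1$. On this part, every tree on $[k]$ has an edge longer than $R/p$.

Use (1) and the inequality $\prod_a|\phi(x_a/n)|^{j_a}\le\sum_a|\phi(x_a/n)|^p$. In the term indexed by $a$, root the tree at $a$ and integrate out the leaves one at a time. This part is then at most
$$Cn\,\|\phi\|_p^p\Big(\int_{\mathbb R}G^{p'}\Big)^{k-2}\int_{|s|>R/p}G^{p'}$$
in absolute value. After division by $n$, it tends to $0$ as $R\to\infty$, uniformly in $n$. The same leaf integration, applied to $f_\infty$, shows that $F_{k,\infty}(0,\cdot)\in L^1(\mathbb R^{k-1})$.

In the remaining part, put $x_a=ny+t_a$ with $t_1=0$, and extend $\phi$ and $F_{k,n}$ by zero. For $n>2R$, this part divided by $n$ equals
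$$\int_{[-R,R]^{k-1}}\bigg(\int_U\prod_a\phi(y+t_a/n)^{j_a}\,F_{k,n}(ny+t)\,dy\bigg)\,dt_2\cdots dt_k .$$
Fix $t$ with distinct entries. The product tends to $\phi^p$ in $L^1$, by Hölder's inequality and the continuity of translations in $L^p$. The factor $F_{k,n}(ny+t)$ is bounded. It tends to $F_{k,\infty}(t)$ for each $y\in U$, by (H1) and the continuity and scale invariance of Kac densities noted in Section 2.

So the inner integral tends to $F_{k,\infty}(t)\int_U\phi^p$. It is bounded by $C\|\phi\|_p^p$, so we may pass to the limit in the outer integral. Letting $R\to\infty$ gives
$$\frac{J_n(\pi)}n\longrightarrow\int_U\phi^p\cdot\int_{\mathbb R^{k-1}}F_{k,\infty}(0,t)\,dt .$$
Summing over $\pi$ proves (b). ∎

### Higher cumulants are negligible

We show, using only (H1) and (H2), that
$$\kappa_p(S_n)=o(n^{p/2})\qquad\text{if }p\ge3.\tag{9}$$
Put $\beta=\min(1,|\phi|)$. For any points $y_1,\dots,y_k\in U$,
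$$\prod_b|\phi(y_b)|^{j_b}\le\sum_a\big(|\phi|+|\phi|^p\big)(y_a)\prod_{b\ne a}\beta(y_b).$$
To see this, choose $a$ with $|\phi(y_a)|$ maximal, and use $|\phi(y_b)|^{j_b}\le\max(1,|\phi(y_a)|)^{j_b}\beta(y_b)$ for $b\ne a$.

Insert this inequality and (1) into (8), root each tree at $a$, and integrate out the leaves. With $C$ now depending on $\phi$, we get
$$|\kappa_p(S_n)|\le Cn(1+A_n)^{p-1},\qquad A_n=\sup_{x'}\int_{nU}\beta(x/n)\,G(|x-x'|)^{p'}\,dx .$$
Since $p'<2$, Hölder's inequality on $\{|x-x'|>R\}$ gives, for every $R>0$,
$$A_n\le2R\,\|G\|_\infty^{p'}+\Big(\int_{|s|>R}G^2\Big)^{p'/2}\big(n\|\phi\|_1\big)^{1-p'/2}.$$
As $G\in L^2$, it follows that $A_n=o(n^{1-p'/2})$. This proves (9), because $1+(p-1)(1-p'/2)=p/2$.

### The limiting variance is positive

The hypotheses for $p$ imply those for every smaller $p\ge2$. For $p=2$, the extra assumption in (b) is already part of (H2). Hence
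$$\frac{\operatorname{Var}S_n}{n}\longrightarrow\gamma_2\|\phi\|_2^2.\tag{10}$$
It is known that $\gamma_2>0$. For completeness, here is a direct form of the second-chaos argument used in [AL].

Let $N$ be the number of zeros of $f=f_\infty$ in $[0,R]$. By (10) for the constant family, $\operatorname{Var}N/R\to\gamma_2$. Rescaling space and amplitude does not affect the positivity of this limit. So we may assume that the covariance function $r$ of $f$ satisfies $r(0)=-r''(0)=1$. Then $f(x)$ and $f'(x)$ are independent standard Gaussian variables.

Let $\xi$ be centered and jointly Gaussian with $f$. Write $\xi=a(x)f(x)+b(x)f'(x)+\xi_x$, with $\xi_x$ independent of $(f(x),f'(x))$. The weighted Kac–Rice formula and the identity $\mathbb E|W|^3=2\,\mathbb E|W|$ give
$$\operatorname{Cov}(N,\xi^2)=\frac1\pi\int_0^R\big(b(x)^2-a(x)^2\big)\,dx .$$
Put
$$Y=\int_0^R\big(f'(y)^2-f(y)^2\big)\,dy,\qquad V_R=\iint_{[0,R]^2}\big(r''^2-2r'^2+r^2\big)(x-y)\,dx\,dy .$$
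Taking $\xi=f'(y)$ and $\xi=f(y)$ gives $\operatorname{Cov}(N,Y)=V_R/\pi$. The Gaussian identity $\operatorname{Cov}(\xi^2,\eta^2)=2\operatorname{Cov}(\xi,\eta)^2$ gives $\operatorname{Var}Y=2V_R$. By Cauchy–Schwarz, $\operatorname{Var}N\ge V_R/(2\pi^2)$.

By (H2), the functions $r,r',r''$ are in $L^2$ and vanish at infinity. Integrating by parts,
$$\frac{V_R}R\longrightarrow\int_{\mathbb R}\big(r''^2-2r'^2+r^2\big)=\int_{\mathbb R}(r+r'')^2 .$$
This is positive, because no non-zero solution of $r+r''=0$ tends to $0$. So $\gamma_2>0$.

### Proof of (a)

The variable $(S_n-\mathbb ES_n)/\sqrt{\operatorname{Var}S_n}$ has first cumulant $0$ and second cumulant $1$. For $3\le j\le p$, apply (9) with $j$ in place of $p$. Together with (10) and $\gamma_2>0$, this shows that its $j$-th cumulant tends to $0$. The $p$-th moment is a polynomial in the first $p$ cumulants, so it tends to $\mathbb E[W^p]$. ∎
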